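# Kinematic and lift-up parts of the temporal asymmetry of cross-correlations in shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact decomposition of the temporal asymmetry of the cross-correlation between streamwise and normal velocity in parallel shear flows. It requires neither linearization nor closure. One part involves the normal vorticity and carries the lift-up effect. The other is fixed by incompressibility and can be computed from the normal velocity alone. This kinematic part integrates to zero across a channel at every time lag. In homogeneous shear turbulence it survives in the frame of the mean flow and opposes lift-up at short lags. Two randomly forced linear flows show that it can decide the sign of the total. Between free-slip planes, the near-wall asymmetry is positive for a probe at rest and negative for one moving with the wall, and the advection speed follows in closed form. In weak uniform shear with isotropic forcing the two parts cancel at leading order, and the asymmetry is negative at short lags and positive at long ones. A sign reversal of the kind seen in simulations and experiments therefore does not require nonlinear interactions.

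## 1. Introduction

Streaks and streamwise vortices carry much of the momentum flux in turbulent shear flows. They are coupled by lift-up, in which normal motion displaces fluid across the mean gradient (Landahl 1980), and this coupling is one step in the cycle that sustains the turbulence (Waleffe 1997). Since the normal velocity $v$ acts first and the streamwise velocity $u$ responds, their cross-correlation should distinguish positive from negative time lags. Eckhardt & Pandit (2003) calculated this asymmetry for randomly forced linear perturbations without streamwise variation. They found the same sign at all lags.

Turbulent flows are less simple. Jachens *et al.* (2006) compared a nine-mode model, simulations between free-slip planes and hot-wire data from boundary layers. Their simulations showed the expected sign near the planes. Towards the centre, and at all reported heights in the experiments, the sign was reversed at short lags. They attributed the first behaviour to lift-up and the second to additional dynamical processes. They also found that structures travel more slowly than the local mean flow, and estimated the speed by averaging the mean profile over the width of a structure.

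More recently, Wang, Meng & He (2026) showed that in homogeneous shear turbulence the height dependence of two-time correlations is a pure advective shift. In their simulations the asymmetry persists once the shift is removed, and they interpret it as an intrinsic ordering of the two components. We know of no earlier theory that gives the sign reversal, or that determines how much of a measured asymmetry can be assigned to lift-up.

We show here that continuity alone imposes an asymmetry, which is not removed by following the mean flow, and we give it exactly for fully nonlinear flows. We then calculate the total asymmetry in two linear problems that retain pressure and streamwise variation. The results are analytical, and no new data are used.

Let $x$, $y$ and $z$ be the streamwise, normal and spanwise coordinates, $U(y)$ the mean profile and $(u,v,w)$ the fluctuations. For a probe moving downstream at a constant speed $V$ we define

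$$R_{vu}(\tau;y)=\langle v(x,y,z,t)\,u(x+V\tau,y,z,t+\tau)\rangle_{x,z,t},\tag{1.1}$$

and similarly for other pairs, so that $R_{uv}(\tau)=R_{vu}(-\tau)$. The asymmetry and its normalized measure are

$$A(\tau)=R_{vu}-R_{uv},\qquad Q(\tau)=\frac{R_{vu}-R_{uv}}{R_{vu}+R_{uv}}.\tag{1.2}$$

For $V=0$, $Q$ is the measure of Jachens *et al.* We take $\tau>0$, denote $y$-derivatives by primes, and write $\dot A_0$ and $\dot Q_0=\dot A_0/(2\langle uv\rangle)$ for the slopes at $\tau=0$. With $U'>0$ and $\langle uv\rangle<0$, the lift-up sign is $A<0$, $Q>0$. For a mode with damping rate $\lambda$, the model of Eckhardt & Pandit gives $Q=\lambda\tau/(1+\lambda\tau)$.

Section 2 contains the general decomposition. Section 3 treats a weakly sheared flow between free-slip planes, section 4 homogeneous shear, and section 5 turbulent wall layers. A summary closes the paper.

## 2. Parallel turbulent shear flow

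Consider a smooth incompressible flow that is statistically stationary and homogeneous in $x$ and $z$. We expand it in Fourier modes with wave vectors $\mathbf k=(k_x,k_z)=\kappa(\cos\theta,\sin\theta)$. The plane average of $v$ vanishes, so $\kappa=0$ does not contribute to (1.1). Continuity reads $k_x\hat u+k_z\hat w=\mathrm i\hat v'$ and gives $u=u_K+u_L$, with

$$\hat u_K=\frac{\mathrm ik_x}{\kappa^2}\,\hat v',\qquad \hat u_L=\sin\theta\,(\hat u\sin\theta-\hat w\cos\theta)=-\frac{\mathrm ik_z}{\kappa^2}\,\hat\omega_y .\tag{2.1}$$

This is the standard representation by normal velocity and normal vorticity (Kim, Moin & Moser 1987). A related splitting of the Reynolds stress was studied by McMullen, Rosenberg & McKeon (2020).

The new observation is that the contribution of $u_K$ to the odd part of the correlation is a total derivative. Let

$$\Phi(\mathbf k,\tau;y)=\langle\hat v^*(\mathbf k,y,t)\,\hat v(\mathbf k,y,t+\tau)\rangle_t ,$$

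and let subscripts 1 and 2 mark the earlier and the later time. Complex conjugation reverses the sign of the prefactor in $\hat u_K$, so

$$\langle\hat v_1^*\hat u_{K2}-\hat u_{K1}^*\hat v_2\rangle=\frac{\mathrm ik_x}{\kappa^2}\langle\hat v_1^*\hat v_2'+\hat v_1'^*\hat v_2\rangle=\frac{\mathrm ik_x}{\kappa^2}\,\partial_y\Phi .$$

Multiplying by $\mathrm e^{\mathrm ik_xV\tau}$ and summing over $\mathbf k$, we obtain the main result,

$$A=A_L+\partial_yF,\qquad F(\tau;y)=\sum_{\mathbf k}\frac{\mathrm ik_x}{\kappa^2}\,\Phi(\mathbf k,\tau;y)\,\mathrm e^{\mathrm ik_xV\tau}.\tag{2.2}$$

Here $A_L=R_{vu_L}-R_{u_Lv}$, and the derivative is taken at fixed $V$. We call $\partial_yF$ the kinematic part. The momentum equation has not been used, so (2.2) holds at all lags and Reynolds numbers and for any driving. For fields independent of $x$ we have $F=0$, which is why the model of Eckhardt & Pandit does not contain this term.

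At an impermeable wall $\Phi=0$. Between two such walls, rigid or free-slip, we therefore have the sum rule

$$\int A(\tau;y)\,\mathrm dy=\int A_L(\tau;y)\,\mathrm dy\qquad\text{for all }\tau\text{ and }V.\tag{2.3}$$

Unless it vanishes at all heights, the kinematic part must reinforce lift-up in some layers and oppose it in others.

At short lags $F$ is determined by the advection speed. Following del Álamo & Jiménez (2009), define the phase speed $c_{\mathbf k}$ of a mode by $\operatorname{Im}\partial_\tau\Phi=-k_xc_{\mathbf k}\Phi$ at $\tau=0$, and set

$$E(y)=\sum_{\mathbf k}\cos^2\theta\;\Phi(\mathbf k,0;y),\qquad c(y)=\frac1E\sum_{\mathbf k}\cos^2\theta\;c_{\mathbf k}\,\Phi(\mathbf k,0;y).\tag{2.4}$$

Thus $0\le E\le\langle v^2\rangle$, and $c$ is a mean advection speed of $v$. The real part of $\partial_\tau\Phi$ is even in $\mathbf k$ and drops out of $F$. Hence $\dot F_0=(c-V)E$.

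The dynamics enter through $u_L$. The combination of horizontal momentum equations that corresponds to (2.1) contains no pressure:

$$(\partial_t+\mathrm ik_xU-\nu\Delta)\hat u_L=-U'\sin^2\theta\;\hat v+\hat N_L .\tag{2.5}$$

Here $\Delta=\partial_y^2-\kappa^2$, and $N_L$ is the same combination of the nonlinear terms and of any volume force. The first term on the right is lift-up. Stationarity and homogeneity give $\dot A_{L0}=2\langle v(\partial_t+V\partial_x)u_L\rangle$. With $D=\langle v(\nu\nabla^2u_L+N_L)\rangle$, the exact slope is

$$\dot A_0=-2U'\big(\langle v^2\rangle-E\big)+2D+2(V-U)\langle v\,\partial_xu_L\rangle+\big[(c-V)E\big]'.\tag{2.6}$$

The last term ties the asymmetry to the advection speed, two quantities that Jachens *et al.* measured separately.

## 3. Weakly sheared flow between free-slip planes

We first evaluate both parts in the geometry of the simulations of Jachens *et al.* Let $U=Sy$ for $|y|<h$, with $S>0$ and $\hat v=\Delta\hat v=\hat u_L'=0$ on the planes. The linearized equations are (2.5) with $N_L=0$, and

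$$(\partial_t+\mathrm ik_xU-\nu\Delta)\Delta\hat v=\xi_{\mathbf k}(t)\,\Delta\psi,\qquad \psi=\cos my,\quad m=\frac{\pi}{2h}.\tag{3.1}$$

White noise $\xi_{\mathbf k}$ drives the gravest normal mode on a ring of fixed $\kappa$. Let $\chi$ be the mean of $\cos^2\theta$ over the forcing. The value $\chi=0$ describes streamwise vortices only, and $\chi=1/2$ includes horizontally isotropic forcing. We assume $0<\chi\le1/2$ and work to leading order in $Sh^2/\nu$, with $V$ of order $Sh$. We use the abbreviations $k^2=\kappa^2+m^2$, $\lambda=\nu k^2$ and $\mu^2=k^2+\kappa^2$.

Without shear, $\hat v=a(t)\psi$, where $a$ is an Ornstein–Uhlenbeck process with damping rate $\lambda$. We normalize $\langle|a|^2\rangle=1$ and replace sums over $\mathbf k$ by averages, so that $E=\chi\psi^2$. Each first-order correction $X$ obeys an equation $(\partial_t-\nu\Delta)X=a(t)f(y)$. Stationarity of $\langle a^*X\rangle$ then gives

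$$\langle a^*X\rangle=\frac{Gf}{2\lambda},\qquad\langle a^*\partial_tX\rangle=\lambda\langle a^*X\rangle,\qquad G=2k^2(k^2-\Delta)^{-1}.\tag{3.2}$$

In the opposite time order, $\langle X^*(t)a(t+\tau)\rangle$ decays as $\mathrm e^{-\lambda\tau}$. Subscripts $D$ and $N$ on operators will denote Dirichlet and Neumann conditions.

For $X=\hat u_L$ we have $f=-S\psi\sin^2\theta$. Therefore

$$\langle vu_L\rangle=-\frac{(1-\chi)S}{2\lambda}\,\psi\,G_N\psi,\qquad \dot A_{L0}=2\lambda\langle vu_L\rangle,\qquad G_N\psi=\psi+\frac{m\cosh\mu y}{\mu\sinh\mu h}.\tag{3.3}$$

For the correction $\hat v^{(1)}$, inversion of the Laplacian in (3.1) gives $f=-\mathrm ik_xH(U\psi)$, where $H=k^2(-\Delta)_D^{-1}$. By (3.2), $\operatorname{Im}\partial_\tau\Phi=-k_x\psi\,G_DH(U\psi)$ at $\tau=0$. It follows that

$$c=\frac{G_DH(U\psi)}{\psi},\qquad\langle a^*\hat v^{(1)}\rangle=-\frac{\mathrm ik_x\,c\,\psi}{2\lambda}.\tag{3.4}$$

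Both $G_D$ and $H$ have positive kernels and map $\psi$ to itself. The advection speed is thus a weighted average of the mean profile, with positive weights of unit sum. Such averages were proposed empirically by Jachens *et al.* and by del Álamo & Jiménez (2009), and Liu & Gayme (2020) computed advection speeds numerically from forced linear equations. Here the weights are derived.

With $s_\kappa=\sinh\kappa y/\sinh\kappa h$, and $s_\mu$ defined likewise, substitution verifies $H(y\psi)=y\psi+2(\psi'+ms_\kappa)/k^2$ and

$$c(y)=Sy-\frac{Sm}{k^2}\,\frac{3\sin my-4s_\kappa+s_\mu}{\cos my}.\tag{3.5}$$

Differentiating twice gives $[\psi^2(S-c')]'=2Sm\psi\,(s_\mu-2s_\kappa)$. This is negative for $0<y<h$, where $0<s_\mu<s_\kappa$. Since $\psi^2(S-c')$ vanishes at $y=h$ and is even in $y$, we have $c'<S$ throughout the interior. The maximum principle for odd functions, applied to (3.4), gives $c>0$ for $y>0$. Hence

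$$0<c(y)/U(y)<1\qquad(y\neq0),\tag{3.6}$$

and the structures are slower than the mean flow, as Jachens *et al.* observed.

Inserting (3.4) into (2.1) gives $\langle vu_K\rangle=\chi c'\psi^2/(2\lambda)$, so that

$$\langle uv\rangle=\frac{\psi}{2\lambda}\big[\chi c'\psi-(1-\chi)S\,G_N\psi\big].\tag{3.7}$$

This is negative, because $c'<S$, $G_N\psi>\psi$ and $\chi\le1/2$. The kinematic slope is $c'E+(c-V)E'$, and its first term equals $2\lambda\langle vu_K\rangle$. Adding (3.3), we find

$$\dot Q_0=\lambda+\frac{(c-V)\,E'}{2\langle uv\rangle}.\tag{3.8}$$

For a probe at rest, $cE'<0$ on both sides of the centre plane. *The slope then has the Eckhardt–Pandit value $\lambda$ at the centre and exceeds it at every other height.* The excess comes entirely from the kinematic part.

For a probe moving with the fluid at the wall the result is different. As $y\to h$, equations (3.3), (3.7) and (3.8) give

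$$\frac{\dot Q_0}{\lambda}\to1+\frac{2\chi}{1-\chi}\,\frac{c(h)-V}{S}\,\mu\tanh\mu h,$$

and (3.5) gives $U(h)-c(h)=S(4\kappa\coth\kappa h-\mu\coth\mu h)/k^2$. For $\chi=1/2$ and $V=U(h)$ the limit is

$$\frac{\dot Q_0}{\lambda}\to\frac{k^2+2\mu^2-8\mu\kappa\tanh\mu h\,\coth\kappa h}{k^2}<0 .\tag{3.9}$$

To check the sign, note that $\mu h>\pi/2$ implies $\tanh\mu h>0.9$, and that

$$\kappa\coth\kappa h\ge\max(\kappa,1/h)\ge\mu\,(2+\pi^2/4)^{-1/2}>0.47\mu .$$

The subtracted term exceeds $3.3\mu^2$, whereas $k^2+2\mu^2<3\mu^2$. *For every $\kappa h$, the same flow thus has a positive near-wall asymmetry for a probe at rest and a negative one for a probe moving with the wall.* The lift-up part (3.3) is the same for both probes.

## 4. Homogeneous shear flow

We now return to fully nonlinear flow and take $U=Sy$ without walls. Statistical homogeneity means invariance under a shift in $y$ combined with the corresponding change of frame. This is the shear–Galilean symmetry verified by Wang *et al.* (2026, their equation 3.5), which in our notation reads

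$$\Phi(\mathbf k,\tau;y)=\mathrm e^{-\mathrm ik_xSy\tau}\,\Phi(\mathbf k,\tau;0).$$

The derivative in (2.2) can now be carried out:

$$A(\tau)=A_L(\tau)+S\tau\,\Gamma(\tau),\qquad\Gamma(\tau)=\sum_{\mathbf k}\cos^2\theta\;\Phi\,\mathrm e^{\mathrm ik_xV\tau}.\tag{4.1}$$

The function $\Gamma$ is the autocorrelation of $v$ filtered with $|\cos\theta|$, and $\Gamma(0)=E$. *In every stationary homogeneous shear flow, and for every probe speed, the kinematic part opposes lift-up for as long as $\Gamma$ remains positive.* In particular it is present in the mean-flow frame used by Wang *et al.* In a two-dimensional flow $u_L=0$, and (4.1) becomes the closed law

$$R_{vu}(\tau)-R_{vu}(-\tau)=S\tau\,R_{vv}(\tau).\tag{4.2}$$

The origin of the term is the tilting of structures by the shear, familiar from the Orr mechanism (see Jiménez 2013). Equation (4.1) shows that nonlinearity does not alter its form.

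To determine the sign of the sum, we use the linearized Navier–Stokes equations with a solenoidal force that is white in time, isotropic, mirror-symmetric and confined to wavenumbers of modulus $k_0$. The probe follows the mean flow. The only parameter is $Re=S/(\nu k_0^2)$. We use units with $S=k_0=1$ and write $\varepsilon=1/Re$.

An impulse with unit wave vector $\mathbf n$ evolves as a Kelvin mode (Moffatt 1967; Farrell & Ioannou 1993). Two-time correlations have been built from these modes before, for example by Rogachevskii *et al.* (2011) and Varghese *et al.* (2015). At age $t$ the normal wavenumber is $q=n_y-n_xt$, and $\kappa^2=n_x^2+n_z^2$. Let

$$K=\kappa^2+q^2,\qquad I=\int_0^t\frac{\mathrm dt'}{K},\qquad J=\int_0^tK\,\mathrm dt' .$$

Then

$$\hat v=\frac{\hat v(0)}{K}\,\mathrm e^{-\varepsilon J},\qquad \hat u_K=-\frac{n_xq}{\kappa^2}\,\hat v,\qquad\hat u_L=\big[\hat u_L(0)-\hat v(0)\,I\sin^2\theta\big]\mathrm e^{-\varepsilon J}.$$

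By isotropy, $\hat v(0)$ has variance proportional to $\kappa^2$ and is uncorrelated with $\hat u_L(0)$. Different impulses are uncorrelated. Let subscripts 1 and 2 refer to the ages $t_1=s$ and $t_2=s+\tau$, and define

$$\{f\}=\int\frac{\mathrm d\Omega(\mathbf n)}{4\pi}\int_0^\infty W f\,\mathrm ds,\qquad W=\mathrm e^{-\varepsilon(J_1+J_2)} .$$

Up to a common positive factor, which we set to one,

$$-R_{vu}=\Big\{\frac{n_z^2I_2}{K_1}+\frac{n_xq_2}{K_1K_2}\Big\},\qquad -R_{uv}=\Big\{\frac{n_z^2I_1}{K_2}+\frac{n_xq_1}{K_1K_2}\Big\},\tag{4.3}$$

$$-A=\Big\{n_z^2\Big(\frac{I_2}{K_1}-\frac{I_1}{K_2}\Big)-\frac{n_x^2\,\tau}{K_1K_2}\Big\}.\tag{4.4}$$

The last term is $-\tau\Gamma$, as (4.1) requires. The estimates below rest on

$$(1+t)^{-2}\le K\le(1+t)^2,\qquad J=t\Big(\frac14+\frac{3\kappa^2}{4}+\frac{\zeta^2}{3}\Big),\quad\zeta=n_xt-\tfrac32n_y .\tag{4.5}$$

The bounds on $K$ hold because the shear map and its inverse have norm at most $1+t$. The formula for $J$ follows by completing the square.

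We begin with weak shear. Put $t_j=Re\,\sigma_j$, $\tau=Re\,T$ and $\Sigma_p=\sigma_1^p+\sigma_2^p$, so that $T$ is the lag in units of the damping time. By (4.5), the derivatives of the integrands with respect to $Re$ are bounded by polynomials times $\mathrm e^{-\Sigma_1/4}$. We may therefore expand under the integral. With $b=n_xn_y$ and $d=4b^2-n_x^2$ we have $1/K=1+2bt+dt^2+\dots$ and

$$W=\mathrm e^{-\Sigma_1}\Big[1+Re\,b\Sigma_2+Re^2\big(\tfrac12b^2\Sigma_2^2-\tfrac13n_x^2\Sigma_3\big)+\dots\Big].$$

The expression inside the braces in (4.4), divided by $\tau$, is

$$n_z^2-n_x^2+Re\,b\Sigma_1(n_z^2-2n_x^2)+Re^2\Big[n_z^2\big(\tfrac13dT^2+2b^2\sigma_1\sigma_2\big)-n_x^2\big(d\Sigma_2+4b^2\sigma_1\sigma_2\big)\Big]+\dots$$

The leading term has zero angular mean: *the kinematic part cancels lift-up at leading order for all $T$.* Odd powers of $Re$ in the product are odd in $n_x$ and also average to zero. The spherical means of $n_x^2n_y^2n_z^2$, $n_x^4n_y^2$, $n_x^2n_z^2$ and $n_x^4$ are $1/105$, $3/105$, $7/105$ and $21/105$. The mean of the $Re^2$ term is therefore

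$$\frac{\mathrm e^{-\Sigma_1}}{105}\Big[8T^2+8\sigma_1\sigma_2-5\Sigma_1\Sigma_2-\Sigma_2^2+\tfrac{14}{3}\Sigma_3\Big].\tag{4.6}$$

We set $\sigma_2=\sigma_1+T$ and use $\int_0^\infty\sigma^p\mathrm e^{-2\sigma}\mathrm d\sigma=p!/2^{p+1}$. To leading order this gives

$$A=\frac{Re^4}{210}\,T\mathrm e^{-T}P(T),\qquad P=10+10T-T^2+\tfrac73T^3+T^4 .$$

The polynomial $P$ is positive for $T\ge0$, since $T^2\le1+T^4$.

The sum of the two expressions inside the braces in (4.3) is $2b+Re\,\Sigma_1(n_z^2+d)+\dots$. After multiplication by $W$, its angular mean is $\tfrac2{15}Re\,(2\Sigma_1+\Sigma_2)\mathrm e^{-\Sigma_1}$ to leading order. Hence $-(R_{vu}+R_{uv})=\tfrac1{15}Re^2\mathrm e^{-T}(3+3T+T^2)$ to that order, and

$$Q=-\frac{Re^2}{14}\,\frac{T\,P(T)}{3+3T+T^2}\,\big[1+O(Re^2)\big],\tag{4.7}$$

uniformly on bounded intervals of $T$. *For any $T_0$, the asymmetry measure is negative on $0<T\le T_0$ once $Re$ is small enough.*

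Next we let $\tau\to\infty$ at any fixed $Re$. We show that the term $M=\{n_z^2I_2/K_1\}$ dominates the other three terms in (4.3). With $\zeta$ evaluated at $t_2$, (4.5) gives

$$W\le\mathrm e^{-\varepsilon\tau/4}\,\mathrm e^{-\varepsilon s/2}\exp\big[-\varepsilon\tau(3\kappa^2/4+\zeta^2/3)\big].$$

Outside the set $\kappa\le1/4$, $|\zeta|\le1/4$, the last factor is at most $\mathrm e^{-\varepsilon\tau/48}$, while the expressions in (4.3) grow at most polynomially. Inside the set, $|q_2|=|\zeta+n_y/2|>0.23$, so $K_2>1/20$. Each of the three other expressions is then at most $20(1+s)^3$ in modulus. The surface element there is comparable to $\mathrm d\zeta\,\mathrm dn_z/t_2$, and the Gaussian integrals over $\zeta$ and $n_z$ give a factor $O(\tau^{-1})$. The three terms are thus $O(\tau^{-2}\mathrm e^{-\varepsilon\tau/4})$.

The integrand of $M$ is non-negative. For a lower bound we keep only $s<1$, $n_y>0$, $|\zeta|<\tau^{-1/2}$ and $\tau^{-1/2}<n_z<2\tau^{-1/2}$, a set of directions with area of order $\tau^{-2}$. On it $K_1\le4$, $J_1+J_2=\tau/4+O(1)$, $n_x\sim3/(2\tau)$ and $\kappa\sim n_z$. Moreover,

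$$I_2=\frac{\arctan(n_y/\kappa)-\arctan(q_2/\kappa)}{\kappa n_x}\sim\frac{\pi}{\kappa n_x},$$

so $n_z^2I_2$ is of order $\tau^{1/2}$. Hence $M$ exceeds a positive multiple of $\tau^{-3/2}\mathrm e^{-\varepsilon\tau/4}$, and

$$Q(\tau)=1+O(\tau^{-1/2})\qquad(\tau\to\infty).\tag{4.8}$$

Together, (4.7) and (4.8) prove that *in weak uniform shear the linear dynamics give a negative asymmetry measure at short lags and a positive one at long lags.*

Finally, we show that the initial negative interval disappears in strong shear. At $\tau=0$ the weight is $W=\mathrm e^{-2\varepsilon J}\le\mathrm e^{-\varepsilon s/2}$. We differentiate (4.4) and use the integration by parts

$$-\int_0^\infty WI\,\partial_s(1/K)\,\mathrm ds=\int_0^\infty W(K^{-2}-2\varepsilon I)\,\mathrm ds .$$

In agreement with (2.6), this gives

$$-\dot A_0=2\langle v^2\rangle-3E-2D,\qquad\langle v^2\rangle=\Big\{\frac{\kappa^2}{K^2}\Big\},\quad E=\Big\{\frac{n_x^2}{K^2}\Big\},\quad D=\varepsilon\{n_z^2I\}.\tag{4.9}$$

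The three terms are estimated for $\varepsilon\to0$, with $\mathrm d\Omega=\kappa\,\mathrm d\kappa\,\mathrm d\theta/|n_y|$.

For $D$ we use $n_z^2I\le\min(s,\pi/|\cos\theta|)$. Thus $D$ is at most the angular mean of $\min(4/\varepsilon,2\pi/|\cos\theta|)$, which is $O(\ln Re)$.

For $E$ we use $\int n_x^2K^{-2}\mathrm ds\le\pi/(2\kappa^2)$, so that directions with $\kappa>\varepsilon$ contribute $O(\ln Re)$. For $\kappa<\varepsilon$, we have $K\ge1/4$ up to $s=1/(2\kappa)$. The time integral is then at most $32\kappa^2/\varepsilon+\pi\mathrm e^{-\varepsilon/(4\kappa)}/(2\kappa^2)$, and these directions contribute $O(1)$.

For $\langle v^2\rangle$ we keep only $n_y>0$, $\varepsilon^{1/2}<\kappa<1/2$, $\cos\theta>\varepsilon^{1/2}$, and the ages at which $0<q<\kappa$. These ages fill an interval of length $1/\cos\theta$ and are smaller than $1/\varepsilon$. Since $K\le1$ up to then, $W\ge\mathrm e^{-2}$, and on the interval itself $K\le2\kappa^2$. Hence $\langle v^2\rangle$ exceeds a positive multiple of $\iint\mathrm d\kappa\,\mathrm d\theta/(\kappa\cos\theta)$ over this region, which grows as $\ln^2Re$.

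We combine these estimates with the weak-shear result, for which $\langle v^2\rangle\simeq Re/3$, and restore dimensions:

$$-\frac{\dot A_0}{S\langle v^2\rangle}=\begin{cases}-\tfrac17Re^2+O(Re^4),&Re\to0,\\[3pt] 2-O(1/\ln Re),&Re\to\infty.\end{cases}\tag{4.10}$$

The model of Eckhardt & Pandit gives the value 1 at all $Re$. Once streamwise variation is allowed, the initial slope changes sign as the shear increases.

If $\nu$ is read as an eddy viscosity, $Re$ compares the eddy lifetime with the shear time, as does the shear parameter $S^*$ of Jachens *et al.* In each of their experiments $S^*$ falls with height while the negative interval grows, which is the trend found here. This comparison is qualitative, because the sign in (4.7) depends on the damping. With a scale-independent friction the leading-order cancellation persists, but only the first two terms of (4.6) remain, and they have the lift-up sign.

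## 5. Turbulent wall layer

The exact slope (2.6) also shows which terms matter next to a wall in nonlinear flow. Let $y$ now be the distance from the wall, with $U$ increasing in $y$. At a rigid wall $v=O(y^2)$ and $u=O(y)$, and at a free-slip wall $v=O(y)$ and $u=O(1)$. Thus

$$E\simeq E_wy^{2p},\qquad\langle uv\rangle\simeq-\gamma\,y^{2p-1},$$

with $p=2$ and $p=1$ respectively. We assume $E_w>0$ and $\gamma>0$. The local lift-up term $-2U'(\langle v^2\rangle-E)$ is $O(y^{2p})$, so its contribution to $\dot Q_0$ vanishes at the wall. Lift-up acts there only indirectly, through the transport of $u_L$ generated further out. The kinematic contribution has the finite limit

$$\lim_{y\to0}\frac{[(c-V)E]'}{2\langle uv\rangle}=-\frac{p\,E_w}{\gamma}\,\big(c(0)-V\big).\tag{5.1}$$

Its sign is set by the direction in which the structures pass the probe.

The simulations and experiments of Jachens *et al.* differ in just this respect. In the simulations the probe is at rest relative to the centre plane (see also Eckhardt, Jachens & Schumacher 2003). Structures at the lower plane pass it in the negative $x$-direction, so (5.1) is positive. At the centre $c=0$ by symmetry, and the kinematic contribution $c'E/(2\langle uv\rangle)$ is negative if $c$ increases with $y$. This is the pattern of signs that they reported.

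In the experiments the probe is fixed to the wall, and the advection speed remains positive down to the wall (Kim & Hussain 1993). In the parallel-flow approximation the kinematic contribution to $\dot Q_0$ is then negative at the wall and wherever $cE$ increases with height. A negative interval at the lowest measuring station therefore need not mean that the probe has left the layer dominated by streamwise vortices.

## 6. Summary

The temporal asymmetry of the velocity cross-correlation contains a part that follows from incompressibility alone. Its form (2.2), the sum rule (2.3) and the law (4.1) for homogeneous shear are exact for fully developed turbulence. In the two linear flows this part produces the enhancement near free-slip planes, the opposite sign seen by a probe moving with the wall, and a reversal from negative to positive values with increasing lag. None of these features is therefore, by itself, evidence of a change in the dominant dynamical process.

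The statements about the sign of the total asymmetry have been derived for the linearized equations only. We have not established that the kinematic part accounts for the size of the measured negative intervals. That can be tested without adjustable parameters, since $F$ and $\Gamma$ follow from time-resolved planes of $v$. The remainder $A_L$, or the depth integral in (2.3), is free of the kinematic part and is the appropriate quantity for studying the vortex–streak interaction.
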